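# Weighted estimates for Hodge systems by first-order factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahato and Sil proved global $W^{r+2,p}_w$ estimates, for every $A_p$ weight $w$, for the operator $d^*Ad+B^{T}dd^*B$ with tangential or normal boundary conditions. We give a short proof of their theorem. The operator is a product of two first-order operators of the form $Ed+d^*F$. On a half-space, two integrations by parts show that the boundary condition is elliptic for such a factor, and the estimate follows by solving a linear ODE. No elliptic regularity theorem is assumed.

## 1. Introduction

### Notation

Fix $n\ge2$, $N\ge1$ and $1\le k\le n-1$. Put $\Lambda^j=\Lambda^j\mathbb R^n\otimes\mathbb R^N$ and $\Lambda=\bigoplus_{j=0}^n\Lambda^j$. For $\xi\in\mathbb R^n$, let $\xi\lrcorner$ be the transpose of $\xi\wedge$. Both maps have square zero, and
$$\xi\wedge(\zeta\lrcorner v)+\zeta\lrcorner(\xi\wedge v)=(\xi\cdot\zeta)\,v. \tag{1}$$
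With the sign convention of [MS], $d=\sum_j e_j\wedge\partial_j$ and $d^*=\sum_j e_j\lrcorner\,\partial_j$. An expression such as $d^*Bu$ means $d^*(Bu)$.

Write $(\cdot,\cdot)$ for the unweighted $L^2$ product and $\nu$ for the outer normal of $\Omega$. For $\alpha,\beta\in W^{1,2}(\Omega;\Lambda)$,
$$(d\alpha,\beta)+(\alpha,d^*\beta)=\int_{\partial\Omega}\langle\nu\wedge\alpha,\beta\rangle . \tag{2}$$
Approximating the unconstrained form by smooth forms and using $d^2=(d^*)^2=0$, we deduce
$$(d\alpha,d^*\beta)=0\qquad\text{if }\nu\wedge\alpha=0\text{ on }\partial\Omega,\text{ or if }\nu\lrcorner\beta=0\text{ on }\partial\Omega. \tag{3}$$

A matrix field $E$ is *positive* if $\langle E(x)v,v\rangle\ge\gamma|v|^2$ for all $x,v$, with $\gamma>0$. Symmetry is never assumed.

Throughout, $1<p<\infty$ and $w\in A_p(\mathbb R^n)$ with $[w]_{A_p}\le M_0$. We write $\|\cdot\|_j$ for the $W^{j,p}_w$ norm on the domain under consideration. Finally, $H=\{x=(x',x_n):x_n>0\}$.

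### The theorem

Let $A$ act on $\Lambda^{k+1}$ and $B$ on $\Lambda^k$. The Hodge system is
$$\mathfrak L\omega:=d^*Ad\omega+B^Tdd^*B\omega=\lambda B\omega+f .$$
In the *tangential* case one prescribes $\nu\wedge\omega$ and $\nu\wedge d^*B\omega$ on $\partial\Omega$. In the *normal* case one prescribes $\nu\lrcorner B\omega$ and $\nu\lrcorner Ad\omega$.

Let $X$ be the space of $\phi\in W^{1,2}(\Omega;\Lambda^k)$ with $\nu\wedge\phi=0$, respectively $\nu\lrcorner B\phi=0$, on $\partial\Omega$. The weak formulation is
$$\omega-\omega_0\in X,\qquad (Ad\omega,d\phi)+(d^*B\omega,d^*B\phi)=-(\lambda B\omega+f,\phi)\quad\text{for all }\phi\in X. \tag{4}$$

**Theorem 1** (Mahato–Sil [MS, §5.1]). *Let $r\ge0$ be an integer and $\Omega\subset\mathbb R^n$ a bounded $C^{r+2,1}$ domain. Let $A\in C^{r,1}(\overline\Omega)$ and $B\in C^{r+1,1}(\overline\Omega)$ be positive. Let $\lambda\in\mathbb R$, $f\in W^{r,\infty}$ and $\omega_0\in W^{r+2,\infty}$. If $\omega\in W^{1,2}(\Omega;\Lambda^k)$ satisfies (4), in either case, then $\omega\in W^{r+2,p}_w$ and*
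$$\|\omega\|_{r+2}\le C\big(\|\omega\|_0+\|f\|_r+\|\omega_0\|_{r+2}\big).$$
*The constant depends only on $r,n,N,\Omega,\lambda,p,M_0$, the positivity constants, $\|A\|_{C^{r,1}}$ and $\|B\|_{C^{r+1,1}}$.*

In [MS] the data are assumed one derivative smoother. Formulation (4) is that of [MS, §3.7], up to the immaterial signs of $\lambda$ and $f$.

Strictly speaking, (4) makes the second boundary condition homogeneous. Prescribing both conditions by $\omega_0$ means that $\omega-\omega_0$ satisfies (4) with zero boundary datum and source $f+\lambda B\omega_0-\mathfrak L\omega_0\in W^{r,\infty}$. Theorem 1, applied to $\omega-\omega_0$, gives the same estimate for that problem.

### Earlier work

For the Hodge Laplacian, the unweighted estimates are due to Morrey [Mo]. Sil [S] proved $L^p$ and Schauder estimates for general $A,B$ by Campanato's method, and Sengupta and Sil [SS] proved Morrey–Lorentz estimates.

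The only earlier proof of Theorem 1 that we know is in [MS]. It establishes a pointwise sharp-function inequality for the Hessian, after a second-order flattening computation and a double localization. It relies on:

- the regularity and boundary decay theory of [S];
- Poincaré and reverse Hölder inequalities for the Hessian from [SS];
- the $W^{2,p}$ Dirichlet theory for elliptic systems;
- Gehring's lemma and Phuc's localized weighted Fefferman–Stein inequality.

Weighted estimates are also known for general parameter-elliptic problems satisfying a Lopatinskii–Shapiro condition; see Dong and Gallarati [DG]. Both [S] and [MS] avoid conditions of this type, whose verification for non-scalar $A,B$ is described in [MS] as "prohibitively tedious".

### What is new

Our contribution is the proof, which uses none of the results just listed. It rests on two observations.

1. Extend $A$ and $B$ to $\Lambda$ by the identity in all other degrees. Then, on $k$-forms,
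$$\mathfrak L=(B^Td+d^*A)(d+d^*B).$$
The boundary conditions and the weak formulation factor in the same way (Section 5). So it suffices to study first-order operators $Ed+d^*F$ with $E,F$ positive.

2. For these operators the Lopatinskii–Shapiro condition follows from two integrations by parts (Lemma 5).

This class of operators is also invariant under Hodge duality and under changes of variables. Hence only one boundary condition needs an estimate, and flattening the boundary produces no error terms.

The other ideas are classical, and we prove what we need. Solving the half-space ODE and freezing coefficients is the scheme of Agmon, Douglis and Nirenberg [ADN]. Similar first-order operators occur in Picard's extended Maxwell system (see [PTW]) and in [AKM]. The mollification argument goes back to Friedrichs [F] and Lax and Phillips [LP]. The kernel of Lemma 2 appears in [CFL] and, with weights, in [GOS]; we bound it by the duality argument familiar for sparse operators.

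## 2. Weights

Apart from basic Sobolev space theory, we quote only three textbook facts about weights on $\mathbb R^n$; see [Mu], [CF] and [G, Chapter 9].

- **(W1)** The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $L^p_w$ and on its dual $L^{p'}_{w'}$, where $w'=w^{1-p'}$. The bounds depend only on $n,p,M_0$.
- **(W2)** A Fourier multiplier that is smooth on $\mathbb R^n\setminus\{0\}$ and homogeneous of degree $0$ is bounded on $L^p_w$. The bound depends only on $n,p,M_0$ and bounds for finitely many derivatives of the multiplier on the unit sphere.
- **(W3)** $w\in L^{1+\kappa}_{\rm loc}$ for some $\kappa=\kappa(n,p,M_0)>0$.

Call $q\in[2,\infty)$ *admissible* for $(p,w)$ if $L^q$ embeds continuously in $L^p_w$ on every ball. By (W3) and Hölder's inequality, there is an admissible $q$ depending only on $n,p,M_0$. Every $q\in[2,\infty)$ is admissible for $(q,1)$. The norm of the embedding will never enter our constants.

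**Lemma 2.** *Let $\varrho(x,y)=|x'-y'|+x_n+y_n$. The integral operator with kernel $\varrho^{-n}$ is bounded on $L^p_w(H)$, with norm at most $C(n,p,M_0)$.*

*Proof.* For $z\in H$, let $\mathcal B_z$ be the ball with centre $z$ and radius $3z_n$. Given $x,y\in H$, both lie in $\mathcal B_z$ whenever $|z'-x'|<\varrho$ and $\varrho<z_n<2\varrho$. Hence
$$\varrho(x,y)^{-n}\le C\int_H|\mathcal B_z|^{-2}\,1_{\mathcal B_z}(x)\,1_{\mathcal B_z}(y)\,dz .$$
For $h,\psi\ge0$, extended by zero, Tonelli's theorem gives
$$\int_H\int_H\frac{h(y)\psi(x)}{\varrho(x,y)^n}\,dy\,dx\le C\int_H\mathcal Mh\,\mathcal M\psi\,dz .$$
By Hölder's inequality and (W1), this is at most $C\|h\|_{L^p_w}\|\psi\|_{L^{p'}_{w'}}$. ∎

**Lemma 3.** *Let $\Omega$ be a bounded Lipschitz domain and $q$ admissible. For $u\in W^{2,q}(\Omega)$ and $0<\varepsilon\le1$,*
$$\|\nabla u\|_0\le C\big(\varepsilon\|\nabla^2u\|_0+\varepsilon^{-1}\|u\|_0\big),\qquad C=C(n,p,M_0,\Omega).$$

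*Proof.* By density, assume $u\in C^\infty(\overline\Omega)$. For each $x\in\Omega$ there is a finite cone $\Gamma_x$ with vertex $0$, congruent to a fixed cone, such that $x+\Gamma_x\subset\Omega$. Rotating a fixed bump function, choose $\theta\in C_c^\infty(\Gamma_x)$ with integral $1$. Then
$$\partial_ju(x)=-\frac1\varepsilon\int\partial_j\theta(z)\,u(x+\varepsilon z)\,dz-\int_0^\varepsilon\!\!\int\theta(z)\,z\cdot\nabla\partial_ju(x+tz)\,dz\,dt .$$
Thus $|\nabla u|\le C\varepsilon^{-1}\mathcal M(1_\Omega u)+C\varepsilon\,\mathcal M(1_\Omega\nabla^2u)$. Apply (W1). ∎

## 3. Constant coefficients on the half-space

In this section $E,F$ are constant positive matrices on $\Lambda$. Put
$$D=Ed+d^*F=\sum_j\sigma_j\partial_j,\qquad \sigma(\xi)v=E(\xi\wedge v)+\xi\lrcorner Fv,\qquad \sigma_j=\sigma(e_j).$$

**Lemma 4.** *$\sigma(\xi)$ is invertible for every real $\xi\ne0$.*

*Proof.* Suppose $\sigma(\xi)v=0$. Pairing with $\xi\wedge v$ gives $\langle E(\xi\wedge v),\xi\wedge v\rangle=0$. So $\xi\wedge v=0$, and then $\xi\lrcorner Fv=0$. By (1),
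$$|\xi|^2\langle v,Fv\rangle=\langle\xi\wedge(\xi\lrcorner v),Fv\rangle=\langle\xi\lrcorner v,\xi\lrcorner Fv\rangle=0.$$
Hence $v=0$. ∎

We now complexify $\Lambda$ and use the Hermitian product, so that $\operatorname{Re}\langle Ev,v\rangle\ge\gamma|v|^2$, and likewise for $F$. Write $t=x_n$. The Fourier transform in $x'$, with dual variable $\eta\in\mathbb R^{n-1}\setminus\{0\}$, turns $\sigma_n^{-1}D$ into $\partial_t-M(\eta)$, where
$$M(\eta)=-i\sigma_n^{-1}\sigma(\eta),\qquad i\tau-M(\eta)=i\sigma_n^{-1}\sigma(\eta+\tau e_n). \tag{5}$$
By Lemma 4, $M(\eta)$ has no eigenvalue on the imaginary axis. Let $P_+(\eta)$ and $P_-(\eta)$ be its spectral projections for the right and left half-planes. Let $Y=\{v:e_n\wedge v=0\}$.

**Lemma 5** (Lopatinskii–Shapiro condition). *$P_+(\eta)$ is injective on $Y$.*

*Proof.* Let $v_0\in Y$ and $P_+v_0=0$. Then $v(t)=e^{tM}v_0$ and its derivatives decay exponentially as $t\to+\infty$. Put
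$$d_\eta=i\eta\wedge{}+e_n\wedge\partial_t,\qquad d^*_\eta=i\eta\lrcorner{}+e_n\lrcorner\,\partial_t .$$
The equation $v'=Mv$ reads $Ed_\eta v+d_\eta^*Fv=0$. In $L^2(0,\infty)$ we have $(d_\eta\alpha,\beta)=-(\alpha,d^*_\eta\beta)$ for decaying $\alpha,\beta$ with $\alpha(0)\in Y$. Therefore
$$(d_\eta v,Ed_\eta v)=-(d_\eta v,d_\eta^*Fv)=(v,d_\eta^*d_\eta^*Fv)=0 .$$
Hence $d_\eta v=0$, and so $d^*_\eta Fv=0$.

Now let $\alpha=\eta\lrcorner v$. By (1), $\alpha(0)\in Y$ and $d_\eta\alpha=i|\eta|^2v-\eta\lrcorner d_\eta v=i|\eta|^2v$; this is Cartan's formula. Thus
$$i|\eta|^2(v,Fv)=(d_\eta\alpha,Fv)=-(\alpha,d_\eta^*Fv)=0,$$
and $v=0$. ∎

**Proposition 6.** *Let $m\ge0$ and let $q$ be admissible. If $U\in W^{m+1,q}(H;\Lambda)$ has bounded support and $e_n\wedge U=0$ on $\partial H$, then*
$$\|\nabla^{m+1}U\|_0\le C\|\nabla^mDU\|_0 .$$
*The constant depends only on $m,n,N,p,M_0,\gamma$ and upper bounds for $|E|,|F|$.*

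*Proof.* **Reductions.** Put $h=\sigma_n^{-1}DU$. The identity
$$\partial_nU=h-\sum_{j<n}\sigma_n^{-1}\sigma_j\partial_jU$$
removes normal derivatives one at a time, so it suffices to bound purely tangential derivatives. Tangential differentiation preserves the boundary condition, so we may take $m=0$. The boundary condition says that certain components of $U$ have zero trace. By density in $W^{1,q}$, we may therefore take $U\in C_c^\infty(\overline H)$. It remains to prove $\|\partial_jU\|_0\le C\|h\|_0$ for $j<n$.

**Solving the ODE.** Let $\Pi(\eta)$ be the restriction of $P_+(\eta)$ to $Y$. By Lemma 5 we can define $Q=(\Pi^*\Pi)^{-1}\Pi^*$, and then $QP_+v=v$ for $v\in Y$. The decaying fundamental solution of $\partial_t-M$ is
$$G(\eta,t)=e^{tM}P_-\quad(t>0),\qquad G(\eta,t)=-e^{tM}P_+\quad(t<0).$$
Extend $h$ by zero, let hats denote the Fourier transform in $x'$, and suppress $\eta$. Since $(\partial_t-M)(1_{t>0}\hat U)=\hat h+\hat U(0)\delta_0$,
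$$1_{t>0}\hat U(t)=\int_0^\infty G(t-s)\hat h(s)\,ds+G(t)\hat U(0).$$
Letting $t\uparrow0$ gives $P_+\hat U(0)=\int_0^\infty G(-s)\hat h(s)\,ds$. Since $\hat U(0)=QP_+\hat U(0)$, we obtain, for $t>0$,
$$\widehat{\partial_jU}(t)=\int_0^\infty i\eta_jG(t-s)\hat h(s)\,ds+\int_0^\infty b(\eta,t,s)\hat h(s)\,ds, \tag{6}$$
where $b(\eta,t,s)=i\eta_j\,G(\eta,t)\,Q(\eta)\,G(\eta,-s)$.

**The first term.** The Fourier transform of $G$ in $t$ is $(i\tau-M)^{-1}$. By (5), the first term of (6) is therefore the multiplier $\xi_j\sigma(\xi)^{-1}\sigma_n$ on $\mathbb R^n$, applied to $h$. It is bounded by (W2).

**The second term.** The triples $(\eta,E,F)$ with $\frac12\le|\eta|\le2$ and $E,F$ obeying the given bounds form a compact set. So the eigenvalues of $M$ stay in a fixed compact subset of $\mathbb C\setminus i\mathbb R$, and
$$e^{tM}P_\pm=\frac1{2\pi i}\oint_{\Gamma_\pm}e^{t\zeta}(\zeta-M)^{-1}d\zeta$$
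with fixed contours $\Gamma_\pm\subset\{\pm\operatorname{Re}\zeta\ge c\}$, where $c>0$. In particular $P_+$, and hence $Q$, is smooth in $(\eta,E,F)$. Differentiating under the integral gives
$$|\partial_\eta^\beta b(\eta,t,s)|\le C_\beta\, e^{-c(t+s)}\qquad(\tfrac12\le|\eta|\le2,\ \ t,s>0). \tag{7}$$
The same compactness makes the bound for the first term uniform in $E,F$.

Since $M$ is linear in $\eta$, we have $b(R\eta,t,s)=R\,b(\eta,Rt,Rs)$ for $R>0$. In particular $|b|\le C|\eta|e^{-c|\eta|(t+s)}$. By Fubini's theorem, the second term of (6) is an integral operator on $H$ with kernel
$$K(x,y)=(2\pi)^{1-n}\int e^{i(x'-y')\cdot\eta}\,b(\eta,x_n,y_n)\,d\eta .$$
Choose $\chi\in C_c^\infty(\{\frac12<|\eta|<2\})$ with $\sum_{R\in2^{\mathbb Z}}\chi(\eta/R)=1$ for $\eta\neq0$. Rescale each piece and integrate by parts $n+1$ times, using (7):
$$|K(x,y)|\le\sum_{R\in2^{\mathbb Z}}R^n\Big|\int e^{iR(x'-y')\cdot\eta}\chi(\eta)\,b(\eta,Rx_n,Ry_n)\,d\eta\Big|\le C\sum_{R\in2^{\mathbb Z}}\frac{R^n}{(1+R\varrho)^{n+1}}\le\frac C{\varrho^{n}} .$$
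Lemma 2 finishes the proof. ∎

## 4. The first-order theorem

Let $E,F$ now be positive Lipschitz matrix fields on $\overline\Omega$, acting on $\Lambda$. Define $\sigma$ pointwise as before, and put
$$D=Ed+d^*F,\qquad D'=F^Td+d^*E^T .$$
For $U,g\in L^2(\Omega;\Lambda)$, we say that $DU=g$ *weakly* if
$$(U,D'\Phi)=-(g,\Phi)\quad\text{for all test forms }\Phi. \tag{8}$$
A *test form* is a $\Phi\in W^{1,2}(\Omega;\Lambda)$ satisfying, on $\partial\Omega$, the condition $\nu\wedge\Phi=0$ in the tangential case, or $\nu\lrcorner E^T\Phi=0$ in the normal case. By (2), a form $U\in W^{1,2}$ with $\nu\wedge U=0$, respectively $\nu\lrcorner FU=0$, satisfies (8) with $g=DU$.

**Theorem 7.** *Let $m\ge0$, let $\Omega$ be a bounded $C^{m+1,1}$ domain, and let $E,F\in C^{m,1}(\overline\Omega)$ be positive. Let $q$ be admissible for $(p,w)$. If $U,g\in W^{m,q}(\Omega;\Lambda)$ and $DU=g$ weakly, in either case, then $U\in W^{m+1,q}$ and*
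$$\|U\|_{m+1}\le C\big(\|g\|_m+\|U\|_m\big).$$
*The constant depends only on $m,n,N,\Omega,p,q,M_0,\gamma$ and the $C^{m,1}$ norms of $E,F$.*

Taking $(p,w)=(q,1)$ shows that the regularity assertion holds for every $q\in[2,\infty)$.

*Proof.* **Step 1: reduction to the tangential case.** Define a signed Hodge star, on each of the $N$ components, by
$$S(\xi_1\wedge\dots\wedge\xi_j)=\xi_1\lrcorner\cdots\xi_j\lrcorner(e_1\wedge\dots\wedge e_n).$$
It is orthogonal and satisfies $S(\xi\wedge v)=\xi\lrcorner Sv$. Transposing gives $S(\xi\lrcorner v)=\xi\wedge Sv$. So $Sd=d^*S$ and $Sd^*=dS$.

Let $\tilde D$ have the positive coefficients $\tilde E=SE^{-1}S^T$ and $\tilde F=SF^{-1}S^T$. Then
$$\tilde D'(SE^T\Phi)=SF^{-T}D'\Phi,\qquad \nu\wedge SE^T\Phi=S(\nu\lrcorner E^T\Phi).$$
Thus the normal problem $DU=g$ is equivalent to the tangential problem $\tilde D(SFU)=SE^{-1}g$. From now on we treat the tangential case.

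**Step 2: localization and flattening.** For a smooth cutoff $\zeta$, we have $D(\zeta U)=\zeta g+\sigma(\nabla\zeta)U$ weakly. By a partition of unity, it suffices to treat $U,g$ supported in a small neighbourhood of a point $x_0\in\overline\Omega$. Its size, fixed in Step 3, depends only on $x_0$ and the listed parameters.

Choose a volume-preserving, bi-Lipschitz $C^{m+1,1}$ diffeomorphism $\Psi$ of $\mathbb R^n$ that identifies $H$ with $\Omega$ near $y_0=\Psi^{-1}(x_0)$. For interior $x_0$, take a translation. For boundary $x_0$, take a graph map $(x',x_n)\mapsto(x',x_n+\varphi(x'))$ followed by a rigid motion.

The pullback of forms is $\Psi^*\alpha=J\,(\alpha\circ\Psi)$, with $J,J^{-1}\in C^{m,1}$. It commutes with $d$ and turns the condition $\nu\wedge\alpha=0$ into $e_n\wedge\Psi^*\alpha=0$. Put $\Psi^\sharp\beta=J^{-T}(\beta\circ\Psi)$. Then $(\Psi^*\alpha,\Psi^\sharp\beta)=(\alpha,\beta)$, so $\Psi^\sharp$ commutes with $d^*$ by duality.

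For the positive coefficients $\tilde E=J^{-T}(E\circ\Psi)J^{-1}$ and $\tilde F=J^{-T}(F\circ\Psi)J^{-1}$, it follows that $\tilde D'\Psi^*=\Psi^\sharp D'$. Hence
$$\tilde D(\Psi^*U)=\Psi^\sharp g\quad\text{weakly}.$$
Since $\Psi$ is bi-Lipschitz, $[w\circ\Psi]_{A_p}\le C M_0$ and $q$ remains admissible. The corresponding Sobolev norms of order at most $m+1$ are equivalent.

We may therefore assume that the domain is $H$ and that $U,g$ are supported in the ball $\mathcal B(y_0,\rho)$. Only the values of the coefficients in $\mathcal B(y_0,3\rho)\cap\overline H$ will matter.

**Step 3: freezing the coefficients.** Write $D=\sum_j\sigma_j\partial_j+\sigma_0$, where $\sigma_0=\sum_je_j\lrcorner(\partial_jF)\in W^{m,\infty}$. By Lemma 4 we can put
$$a_j=\sigma_n^{-1}\sigma_j\in C^{m,1},\qquad L=\partial_n+\sum_{j<n}a_j\partial_j,\qquad h=\sigma_n^{-1}(g-\sigma_0U)\in W^{m,q}.$$
Let $V\in W^{m+1,q}(H)$ be supported in $\mathcal B(y_0,2\rho)$, with $e_n\wedge V=0$ on $\partial H$. Proposition 6 for $E(y_0),F(y_0)$ and the Leibniz rule give
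$$\|\nabla^{m+1}V\|_0\le C\|LV\|_m+C\rho\|\nabla^{m+1}V\|_0+C\|V\|_m,$$
with $C$ independent of small $\rho$. For $\rho$ small enough we conclude that
$$\|V\|_{m+1}\le C\big(\|LV\|_m+\|V\|_m\big). \tag{9}$$
Fix $\rho$ so that (9) holds both for $(p,w)$ and for $(q,1)$. It remains to show that (9) applies to $V=U$, with $LU=h$.

**Step 4: weak solutions are strong.** Let $\psi\in C_c^\infty(\overline H;\Lambda)$ satisfy $e_n\lrcorner\psi=0$ on $\partial H$, and put $\Phi=\sigma_n^{-T}\psi$. On $\partial H$,
$$0=\langle\psi,e_n\wedge\Phi\rangle=\langle F^T(e_n\wedge\Phi),e_n\wedge\Phi\rangle,$$
so $\Phi$ is a test form. Since $D'\Phi=\sum_j\partial_j(\sigma_j^T\Phi)-\sigma_0^T\Phi$, equation (8) becomes
$$\Big(U,\ \partial_n\psi+\sum_{j<n}\partial_j(a_j^T\psi)\Big)=-(h,\psi). \tag{10}$$

For $\varepsilon<\rho$, let $T_\varepsilon$ be convolution in $x'$ with a standard even mollifier $\theta_\varepsilon$, and put $U_\varepsilon=T_\varepsilon U$. Then $U_\varepsilon$ and its tangential derivatives lie in $W^{m,q}$. Replacing $\psi$ by $T_\varepsilon\psi$ in (10) gives
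$$(U_\varepsilon,\partial_n\psi)=-\Big(h_\varepsilon-\sum_{j<n}a_j\partial_jU_\varepsilon,\ \psi\Big), \tag{11}$$
where
$$h_\varepsilon=T_\varepsilon\Big(h+\sum_{j<n}(\partial_ja_j)U\Big)+\sum_{j<n}\int_{\mathbb R^{n-1}}\big(a_j-a_j(\cdot-z)\big)\,U(\cdot-z)\,\partial_j\theta_\varepsilon(z)\,dz .$$
We have $\|a_j-a_j(\cdot-z)\|_{W^{m,\infty}}\le C|z|$ and $\int|z|\,|\nabla\theta_\varepsilon|\,dz\le C$. Hence $h_\varepsilon$ is bounded in the unweighted space $W^{m,q}$, uniformly in $\varepsilon$.

Taking $\psi\in C_c^\infty(H)$ in (11) shows that $LU_\varepsilon=h_\varepsilon$. Thus $\partial_nU_\varepsilon\in W^{m,q}$, and so $U_\varepsilon\in W^{m+1,q}$. Integrating by parts in (11) now gives $\int_{\partial H}\langle U_\varepsilon,\psi\rangle=0$. Choosing $\psi=e_n\lrcorner\psi_1$ with $\psi_1$ arbitrary, we get $e_n\wedge U_\varepsilon=0$ on $\partial H$.

By (9) for $(q,1)$, the family $U_\varepsilon$ is bounded in $W^{m+1,q}$. Passing to a weak limit, we find that $U\in W^{m+1,q}$, $LU=h$ and $e_n\wedge U=0$ on $\partial H$. Finally, apply (9) for $(p,w)$ to $U$ and use $\|h\|_m\le C(\|g\|_m+\|U\|_m)$. ∎

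## 5. Proof of Theorem 1

Extend $A$ and $B$ by the identity in all other degrees, and put
$$D_1=d+d^*B,\qquad D_2=B^Td+d^*A,\qquad\text{so that}\quad D_2'=A^Td+d^*B .$$
Theorem 7 applies to $D_1$ for $m\le r+1$ and to $D_2$ for $m\le r$.

**Factoring the weak formulation.** Let $v=\omega-\omega_0\in X$. Define $\omega_1,\omega_2,R_1,R_2$ as follows.

| case | $\omega_1$ | $\omega_2$ | $R_1$ | $R_2$ |
|---|---|---|---|---|
| tangential | $v$ | $\omega$ | $d^*B\omega_0$ | $f+\lambda B\omega_0-d^*Ad\omega_0$ |
| normal | $\omega$ | $v$ | $d\omega_0$ | $f+\lambda B\omega_0-B^Tdd^*B\omega_0$ |

Put $U=d\omega_1+d^*B\omega_2\in L^2$. We claim that
$$D_1v=U-R_1,\qquad D_2U=\lambda Bv+R_2 \tag{12}$$
weakly, with the boundary condition of the case at hand.

The first equation holds by the definition of $U$, because $v\in X$. For the second, let $\Phi$ be a test form for $D_2$. This means $\nu\wedge\Phi=0$, respectively $\nu\lrcorner B\Phi=0$. Its degree $k$ part $\phi$ therefore lies in $X$. Since $A$ is the identity in degree $k-1$,
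$$(U,D_2'\Phi)=(Ad\omega_1,d\phi)+(d^*B\omega_2,d^*B\phi)+(d^*B\omega_2,d\Phi)+(d\omega_1,d^*B\Phi).$$
The last two terms vanish by (3). Indeed, in the tangential case $\nu\wedge\Phi=0$ and $\nu\wedge\omega_1=0$, while in the normal case $\nu\lrcorner B\omega_2=0$ and $\nu\lrcorner B\Phi=0$.

The first two terms equal the left side of the equation in (4), minus $(Ad\omega_0,d\phi)$ in the tangential case and minus $(d^*B\omega_0,d^*B\phi)$ in the normal case. Integrate this extra term by parts using (2); there is no boundary term, since $\phi\in X$. We obtain $(U,D_2'\Phi)=-(\lambda Bv+R_2,\Phi)$, which proves (12).

**Regularity.** We have $R_1\in W^{r+1,\infty}$ and $R_2\in W^{r,\infty}$. By (12) and Theorem 7, for $0\le m\le r$ and $2\le q<\infty$,
$$v,U\in W^{m,q}\quad\Longrightarrow\quad v,U\in W^{m+1,q}.$$
Start from $v,U\in L^2$. Repeated use of the case $m=0$ and the Sobolev embedding gives $v,U\in L^q$ for all $q<\infty$. Induction on $m$ then gives $v,U\in W^{r+1,q}$. One more application of Theorem 7, to $D_1$ with $m=r+1$, gives $v\in W^{r+2,q}$.

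**The estimate.** Fix an admissible $q=q(n,p,M_0)$, so that all norms below are finite. Put $\mathcal N=\|f\|_r+\|\omega_0\|_{r+2}$. Then $\|R_1\|_{r+1}+\|R_2\|_r\le C\mathcal N$. Apply Theorem 7 to $D_1$, then to $D_2$, and finally use $U=D_1v+R_1$:
$$\begin{aligned}\|v\|_{r+2}&\le C\big(\|U\|_{r+1}+\|v\|_{r+1}+\mathcal N\big)\\&\le C\big(\|U\|_{r}+\|v\|_{r+1}+\mathcal N\big)\le C\big(\|v\|_{r+1}+\mathcal N\big).\end{aligned}$$
By Lemma 3, $\|v\|_j\le\varepsilon\|v\|_{r+2}+C_\varepsilon\|v\|_{j-1}$ for $1\le j\le r+1$ and every $\varepsilon>0$. Use this for $j=r+1,\dots,1$, absorbing the first term each time. The result is
$$\|v\|_{r+2}\le C(\|v\|_0+\mathcal N).$$
Since $\omega=v+\omega_0$, Theorem 1 follows. ∎
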